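\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\begin{document}

\title{The asymptotics of Moser's problem\\ for $a$-union free subfamilies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(m,a)$ be the largest integer such that among any $m$ sets one can find $f(m,a)$, none of which is the union of $a$ of the others. Bar\'at, F\"uredi, Kantor, Kim and Patk\'os, and also Fox, Lee and Sudakov, raised the problem of finding the asymptotics of this function, which was known only up to a constant factor for $a\ge 3$. We prove that
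$\big((8a)^{1/4}-6\big)\sqrt m\le f(m,a)\le (8a)^{1/4}\sqrt m+4a$
for all $m\ge a\ge2$. Hence $f(m,a)\sim(8a)^{1/4}\sqrt m$ whenever $a$ and $m/a^{3/2}$ tend to infinity. Below this range the behaviour changes: $f(m,a)=a+\Theta(m^{2/3})$ for $2a\le m\le a^{3/2}$. We also disprove, for every odd $d\ge3$, the conjecture that a power set contains the most $d$-dimensional Boolean algebras among the families of its size.
\end{abstract}

\section{Introduction, results}

Call a family of sets {\it $a$-union free} if the equation $F_1\cup\dots\cup F_a=F_{a+1}$ has no solution in distinct members. For a finite family $\cF$, write $f(\cF,a)$ for the maximum size of its $a$-union free subfamilies, and put
$$f(m,a):=\min\{f(\cF,a): |\cF|=m\}.$$
Any $a$ sets are $a$-union free, so $f(m,a)\ge a$ for $m\ge a$.

The case $a=2$ is a problem of Moser. Its order of magnitude, $\sqrt m$, was found by Erd\H os and Koml\'os~\cite{EK}. Erd\H os and Shelah~\cite{ES} proved
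\begin{equation}\label{eq:ES}
\sqrt{2m}-1<f(m,2)<2\sqrt m+1,
\end{equation}
the lower bound being due independently to Kleitman~\cite{Kl}. Fox, Lee and Sudakov~\cite{FLS} finished this case by showing that $f(m,2)=\lfloor\sqrt{4m+1}\rfloor-1$.

General $a$ was introduced by Bar\'at, F\"uredi, Kantor, Kim and Patk\'os~\cite{BFKKP}. Their construction and the lower bound of~\cite{FLS} give, for $m\ge a$,
\begin{equation}\label{eq:old}
\tfrac13a^{1/4}\sqrt m\le f(m,a)\le 4a^{1/4}\sqrt m+4a,
\end{equation}
and a way to replace the coefficient $4$ by about $\sqrt8$ is outlined in~\cite{BFKKP}. Problem~5.2 of~\cite{BFKKP} asks for the limit of $f(m,a)/(a^{1/4}\sqrt m)$, and the asymptotic behaviour for $a\ge3$ is left open in~\cite{FLS} as well. Our main result determines the coefficient of $\sqrt m$ up to an additive constant.

\begin{theorem}\label{thm:main}
For all integers $m\ge a\ge2$,
\begin{equation}\label{eq:main}
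\big((8a)^{1/4}-6\big)\sqrt m\le f(m,a)\le(8a)^{1/4}\sqrt m+4a.
\end{equation}
In particular, if $a\to\infty$ and $m/a^{3/2}\to\infty$, then
$$f(m,a)=(1+o(1))\,(8a)^{1/4}\sqrt m.$$
\end{theorem}

Thus both the lower and the upper limit in the problem of~\cite{BFKKP} are $2^{3/4}+O(a^{-1/4})$. This solves the problem asymptotically in $a$. We do not obtain the exact limit for any single $a\ge3$.

At $m\approx a^{3/2}$ there is a real change of behaviour. For smaller $m$ the main term is the trivial bound $a$, and the excess over it has an order that does not depend on $a$.

\begin{theorem}\label{thm:small}
If $a\ge2$ and $2a\le m\le a^{3/2}$, then
$$a+\tfrac16m^{2/3}-1\le f(m,a)\le a+7m^{2/3}.$$
\end{theorem}

Our lower bounds use the two kinds of subfamilies considered by Fox, Lee and Sudakov: degenerate families and (a variant of their) ladders. Their proof finds one kind or the other. To reach the right coefficient we need a lossless way of building ladders, and we need to put a long ladder on top of a large degenerate family. These two steps are carried out in Sections~\ref{sec:ladder} and~\ref{sec:lower}. The constructions are in Section~\ref{sec:upper}. In Section~\ref{sec:conc} we give a counterexample to the other question stated in~\cite{BFKKP}, a conjecture on the number of Boolean algebras.

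\section{Ladders and layers}\label{sec:ladder}

As in~\cite{FLS}, a family $\cG$ is {\it $a$-degenerate} if each of its members has fewer than $a$ proper subsets in $\cG$. A point of $G\in\cG$ is {\it private} (in $\cG$) if it lies in no proper subset of $G$ belonging to $\cG$. All of our $a$-union free subfamilies will be certified by the following observation.

\begin{quote}
$(*)$ If every member of $\cG$ has a private point or has fewer than $a$ proper subsets in $\cG$, then $\cG$ is $a$-union free.
\end{quote}

A family $\cL$ is a {\it ladder over} the set $Y$ if every member of $\cL$ has a point outside $Y$ that is private in $\cL$. A subfamily of a ladder is again a ladder. Ladders can also be {\it stacked}. Suppose that $\cL$ is a ladder over $Y$, that $Y$ and all members of $\cL$ are subsets of $Z$, and that $\cL'$ is a ladder over $Z$. Then no member of $\cL'$ is contained in a member of $\cL$, and the members of $\cL$ cover no point outside $Z$. So $\cL\cup\cL'$ is a ladder over $Y$ of size $|\cL|+|\cL'|$.

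\begin{lemma}\label{lem:triangle}
Let $\cA$ be a family of more than $\binom{s+1}{2}$ sets, one of which contains all the others. Then there are a member $Y\in\cA$ and a ladder $\cL\subseteq\cA$ over $Y$ with $|\cL|=s$.
\end{lemma}

\begin{proof}
For $A\in\cA$, let $r(A)$ be the maximum size of a ladder $\cL\subseteq\cA$ over some $Y\in\cA$, where $Y$ and the members of $\cL$ are required to be subsets of $A$. The empty ladder is allowed. If $A\subsetneq B$, then $\{B\}$ is a ladder over $A$, and stacking gives $r(B)>r(A)$. Therefore each level $\cA_j:=\{A\in\cA:r(A)=j\}$ is an antichain.

Let $F$ be the largest member of $\cA$, and put $R:=r(F)$. For $A\in\cA_j$, the antichain $\cA_j\setminus\{A\}$ is a ladder over $A$. Stacking once more, we get $R\ge j+|\cA_j|-1$. Hence
$$\binom{s+1}{2}<|\cA|\le\sum_{j=0}^R(R-j+1)=\binom{R+2}{2},$$
and so $R\ge s$.
\end{proof}

For $a\ge1$, the {\it $a$-layers} $\cF_1,\dots,\cF_n$ of a finite nonempty family $\cF$ are defined greedily. Once $\cF_1,\dots,\cF_{\ell-1}$ have been removed, $\cF_\ell$ consists of the remaining sets that have fewer than $a$ remaining proper subsets. We stop when nothing is left. Each layer is nonempty and $a$-degenerate. The index of the layer is monotone under inclusion, since a set that is still present is removed together with any of its supersets.

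Let $s(a)$ denote the largest integer $s$ with $\binom{s+1}{2}\le a$. From $a\le\binom{s(a)+2}{2}-1$ we obtain
\begin{equation}\label{eq:s}
s(a)>\sqrt{2a}-\tfrac32\qquad\text{and}\qquad s(a)\ge\sqrt{a/2}.
\end{equation}

\begin{lemma}\label{lem:layers}
Let $\cF_1,\dots,\cF_n$ be the $a$-layers of $\cF$.

{\rm(i)} Every member of $\cF_{\ell+1}\cup\dots\cup\cF_n$ has at least $a$ proper subsets in $\cF_\ell$.

{\rm(ii)} There are a chain $U_1\subset\dots\subset U_n$ with $U_i\in\cF_i$ and families $\cL_i\subseteq\cF_i\cup\cF_{i+1}$, $1\le i<n$, such that $\cL_i$ is a ladder over $U_i$ consisting of $s(a)$ subsets of $U_{i+1}$.
\end{lemma}

\begin{proof}
Given $F\in\cF_{\ell+1}\cup\dots\cup\cF_n$, choose a minimal member $F'\subseteq F$ of this union. As $F'\notin\cF_\ell$, it has at least $a$ proper subsets in $\cF_\ell\cup\dots\cup\cF_n$. By minimality all of them are in $\cF_\ell$. This proves (i).

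For (ii), start from any $U_n\in\cF_n$. When $U_{i+1}$ has been chosen, apply Lemma~\ref{lem:triangle} to the family formed by $U_{i+1}$ and $a$ of its proper subsets from $\cF_i$. Call the resulting set and ladder $U_i$ and $\cL_i$. The ladder is nonempty, so $U_i\ne U_{i+1}$, and thus $U_i\in\cF_i$.
\end{proof}

\section{Lower bounds: a ladder on top of a layer}\label{sec:lower}

In this section we prove the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:small}.

Lemma~\ref{lem:layers} offers a layer of size at least $m/n$ and a ladder of size about $\sqrt{2a}\,n$. The larger of the two only gives the coefficient $(2a)^{1/4}$. Kleitman's proof of~(\ref{eq:ES}), as presented in~\cite{BFKKP}, gains a factor $\sqrt2$ by adding to each antichain level a chain below it, and averaging. We cannot add sets below a layer without destroying its degeneracy, so we add the ladders above it. The difficulty is that sets of the layer may cover the private points of these ladders. We shall see that the total damage is small, because the sets responsible for it split into very few degenerate families.

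\begin{proof}[Proof of the lower bound in {\rm\bf Theorem~\ref{thm:main}}]
We may assume that $(8a)^{1/4}>6$. Let $|\cF|=m\ge a$, and put $\alpha:=f(\cF,a)$ and $s:=s(a)$. Let $y$ be the largest integer with $y(y+1)\le s+1$. Then $y\ge1$, $y+2>\sqrt s$, and
\begin{equation}\label{eq:y}
s\binom{y+1}{2}\le\binom{s+1}{2}\le a.
\end{equation}
We are going to show that
\begin{equation}\label{eq:goal}
m\le3\alpha+\Big(1+\frac2y\Big)^2\frac{\alpha^2}{2s}.
\end{equation}
Take $\cF_\ell$, $U_i$ and $\cL_i$ from Lemma~\ref{lem:layers}. If $n=1$, then $\alpha=m$ and (\ref{eq:goal}) is clear, so let $n\ge2$.

Define the {\it time} of $F\in\cF$ as the least $i\in\{0,\dots,n-1\}$ with $F\subseteq U_{i+1}$, and as $n$ if there is no such $i$. Time is monotone under inclusion, and the members of $\cL_i$ have time $i$. The {\it cell} $\cC_{\ell,i}$ consists of the members of $\cF_\ell$ of time $i$.

For each $\ell$ we modify $\cF_\ell$ as follows. For every $i$ with $\ell<i<n$ and $|\cC_{\ell,i}|<s$, delete the cell $\cC_{\ell,i}$ and add the ladder $\cL_i$. Denote the result by $\cG_\ell$. It is $a$-union free by $(*)$, since:

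\noindent$\bullet$ The added sets lie in layers above $\cF_\ell$, so none of them is contained in a member of $\cF_\ell$. Hence each retained member of $\cF_\ell$ has fewer than $a$ proper subsets in $\cG_\ell$.

\noindent$\bullet$ Let $L\in\cL_i$ be an added set and let $G\in\cG_\ell$ be a proper subset of $L$. If $G$ has time $i$, then $G\in\cL_i$. Otherwise its time is smaller, and $G\subseteq U_i$. As $\cL_i$ is a ladder over $U_i$, the set $L$ has a private point in $\cG_\ell$.

It follows that
\begin{equation}\label{eq:row}
\alpha\ge|\cG_\ell|=|\cF_\ell|+\sum_{\ell<i<n}\big(s-\min\{s,|\cC_{\ell,i}|\}\big).
\end{equation}
Form a family $\cE$ by picking $\min\{s,|\cC_{\ell,i}|\}$ sets from every cell with $1\le\ell<i<n$. The sum of (\ref{eq:row}) over $\ell=1,\dots,n$ reads
\begin{equation}\label{eq:sum}
n\alpha\ge m+s\binom{n-1}{2}-|\cE|.
\end{equation}

To bound $|\cE|$ we cut the array of cells diagonally. Put $t:=n-2$. On the cells meeting $\cE$ we have $3\le\ell+i\le2t+1$. Divide this range into at most $2t/y+1$ intervals of at most $y$ integers each, and partition $\cE$ according to the interval containing $\ell+i$. Suppose that $G'\subseteq G$ are in the same part, where $G\in\cC_{\ell,i}$ and $G'\in\cC_{\ell',i'}$. Then $\ell-\ell'$ and $i-i'$ are nonnegative and their sum is at most $y-1$. For a given $G$ this leaves at most $\binom{y+1}{2}$ cells, each containing at most $s$ members of $\cE$. By (\ref{eq:y}) there are at most $a$ choices of $G'$, and one of them is $G$ itself. So every part is $a$-degenerate, and
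$$|\cE|\le(2t/y+1)\alpha.$$
Substituting this into (\ref{eq:sum}) and using $\binom{n-1}{2}\ge t^2/2$, we get
$$m\le3\alpha+\Big(1+\frac2y\Big)\alpha t-\frac{st^2}{2}.$$
The maximum of the right-hand side over all real $t$ gives (\ref{eq:goal}).

It remains to simplify. As $\alpha\ge a\ge s^2/2$, we have $3\alpha\le\frac{12}{s}\cdot\frac{\alpha^2}{2s}$. With $u:=\sqrt{2s}$, inequality (\ref{eq:goal}) implies
$$\frac{\alpha}{\sqrt m}\ge u\Big(1+\frac2y\Big)^{-1}\Big(1+\frac{12}{s}\Big)^{-1/2}
\ge u\Big(1-\frac2{\sqrt s}-\frac6s\Big)=u-2\sqrt2-\frac{12}{u}.$$
By (\ref{eq:s}), $u^2>\sqrt{8a}-3$, whence $u>(8a)^{1/4}-\frac12>\frac{11}{2}$. Since $\frac12+2\sqrt2+\frac{24}{11}<6$, the proof is complete.
\end{proof}

For small $m$ we use Lemma~\ref{lem:layers} twice, the second time with the excess over $a$ as the parameter.

\begin{proof}[Proof of the lower bound in {\rm\bf Theorem~\ref{thm:small}}]
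Let $|\cF|=m$ and $f(\cF,a)=a+b$. Since $a\ge m^{2/3}$, we may assume that $t:=b+1\le a$. Let $\cF_1$ be the first $a$-layer of $\cF$, and put $\cR:=\cF\setminus\cF_1$. Then $|\cR|\ge m-a-b>0$, and $|\cF_1|\ge a$ by Lemma~\ref{lem:layers}(i).

Suppose that the number of $t$-layers of $\cR$ is $n$. No member of $\cR$ is a subset of a member of $\cF_1$, so each of these layers together with any $a-t$ members of $\cF_1$ is $a$-degenerate. Hence each has size at most $b+t<2t$.

Now apply Lemma~\ref{lem:layers}(ii) to the $t$-layers of $\cR$ and stack the ladders. We obtain a ladder of size $(n-1)s(t)$ over some $U_1\in\cR$. By $(*)$, this ladder and $a$ proper subsets of $U_1$ from $\cF_1$ form an $a$-union free family. Therefore $(n-1)s(t)\le b$, and (\ref{eq:s}) yields $n\le1+\sqrt{2t}\le3\sqrt t$. Altogether,
$$m/2\le m-a\le b+|\cR|\le t+2tn\le7t^{3/2},$$
so $b+1=t\ge(m/14)^{2/3}\ge m^{2/3}/6$.
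\end{proof}

\section{Upper bounds: a wedge in the grid}\label{sec:upper}

In this section we prove the upper bounds. Following Erd\H os and Shelah~\cite{ES}, we work in the product of two chains: the grid point $(i,j)$, $i,j\ge1$, in column $i$ and row $j$ stands for the set $\{-i,\dots,-1\}\cup\{1,\dots,j\}$. Inclusion corresponds to {\it domination}, where $(i,j)$ dominates $(i',j')$ if $i'\le i$ and $j'\le j$. Rows and columns are called {\it lines}. The bound with $\sqrt8$ in~\cite{BFKKP} comes from squares of increasing size placed along the diagonal. We replace them by a wedge, and we analyse the wedge with an exact inequality for degenerate point sets.

For a finite point set $G$, let $D(G)$ be the set of its points that dominate at most $a$ points of $G$, themselves included. Clearly, $D(G)$ is $a$-degenerate.

\begin{lemma}\label{lem:lines}
Let $a\ge2$ and let $G$ be $a$-union free. Then one can assign to each $z\in G\setminus D(G)$ a line through $z$ that misses $D(G)$, in such a way that different points get different lines.
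\end{lemma}

\begin{proof}
Suppose that $z\in G\setminus D(G)$ dominates another point of $G$ in its row and another one in its column. Then $z$ is the union of these two. Adding $a-2$ further points of $G$ below $z$, we reach a contradiction. So $z$ is the first point of $G$ on one of its two lines, and we assign such a line to it. All points of $G$ on this line dominate $z$, so none of them is in $D(G)$.
\end{proof}

Define
$$\gamma=\gamma(a):=\min_{k\in\{1,2,\dots\}}\Big(\frac{2a}{k}+k-1\Big).$$
The choices $k=\lceil\sqrt{2a}\,\rceil$ and $k=2$ show that $\gamma\le\sqrt{8a}$ and $\gamma\le a+1$. For $a\ge3$ we have $\gamma\ge\gamma(3)=4$.

\begin{lemma}\label{lem:word}
If a finite $a$-degenerate point set $D$ meets exactly $p$ columns and $q$ rows, then $|D|\le\gamma(p+q)/4$.
\end{lemma}

\begin{proof}
Assume that $D\ne\emptyset$. We arrange the $p+q$ lines as the letters of a word. For a column $c$, let $h(c)$ be the highest row containing a point of $D$ in column $c$ or to the right of it. List the rows in decreasing order, and insert each column $c$ just before row $h(c)$, columns with equal $h$ being in increasing order. As $h$ is nonincreasing, all columns appear in increasing order. Moreover, column $c$ precedes row $r$ if and only if $(c,r)$ is dominated by a point of $D$.

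Represent each $(c,r)\in D$ by the closed interval of the word from the letter $c$ to the letter $r$. We claim that no letter is in more than $a$ intervals. Among the intervals containing a given letter, let $c^*$ be the last left end and $r^*$ the first right end. Then $c^*$ precedes $r^*$, so some $z\in D$ dominates $(c^*,r^*)$. This $z$ dominates the points of all these intervals, and the claim follows by degeneracy.

Fix $k\ge1$ and write $2k$ copies of the word, with their intervals, around a circle. We get a cyclic word of length $N:=2k(p+q)$ carrying $2k|D|$ intervals. A {\it window} is a string of $2k-1$ consecutive letters. Let $x(W)$ be the number of pairs in the window $W$ consisting of a column and a later row, and let $x'(W)$ be the number of pairs consisting of a row and a later column. Then $x(W)+x'(W)\le k(k-1)$. Any rotation of the circle moves as many columns to positions of rows as rows to positions of columns. Also, the number of windows containing a pair in a given order depends only on the distance from its first letter to its second. So $x$ and $x'$ have the same sum over the $N$ windows, and the average of $x$ is at most $\binom k2$.

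Mark every $2k$-th letter. The unmarked letters form $p+q$ windows, and each window occurs for exactly one of the $2k$ possible markings. Choose a marking for which the sum of $x$ over its windows is at most $(p+q)\binom k2$. An interval either contains a marked letter or is counted in this sum. Consequently,
$$2k|D|\le(p+q)\Big(a+\binom k2\Big),$$
and it remains to take the best $k$.
\end{proof}

For $a=2$ the upper bound in (\ref{eq:main}) follows from (\ref{eq:ES}), because $(8\cdot2)^{1/4}=2$. For larger $a$ we prove it in a slightly stronger form.

\begin{theorem}\label{thm:wedge}
For $a\ge3$ and every $m$, we have $f(m,a)\le\sqrt{\gamma(a)m}+4a$.
\end{theorem}

\begin{proof}
Put $\theta:=1-4/\gamma\in[0,1)$ and $n:=\lceil\sqrt{\gamma m}/2+\gamma/4\rceil$, and consider the wedge
$$P:=\{(i,j):1\le i,j\le n,\ i\ge\theta j,\ j\ge\theta i\}.$$
For $1\le t\le n$, it has at least $2(1-\theta)t-1$ points with $\max\{i,j\}=t$. Thus $|P|\ge\frac4\gamma n(n-\frac\gamma4)\ge m$, and it is enough to bound the size of a nonempty $a$-union free set $G\subseteq P$.

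Let $I$ be the last column and $J$ the last row meeting $D(G)$. A point $z\in D(G)$ in column $I$ has row index at least $\theta I$. If $(i,j)\in P$ and $j\le\theta I$, then $\theta>0$ and $\theta i\le j\le\theta I$, so $z$ dominates $(i,j)$. Hence $G$ has at most $a$ points in the first $\lfloor\theta I\rfloor$ rows. By symmetry, it has at most $a$ points in the first $\lfloor\theta J\rfloor$ columns. Delete these $\sigma:=\lfloor\theta I\rfloor+\lfloor\theta J\rfloor$ lines, and let $G'$ be the rest of $G$.

Suppose that $D':=D(G)\cap G'$ meets $p$ columns and $q$ rows. Since $I\ge\theta J$ and $J\ge\theta I$, we have $p+q\le I+J-\sigma$. The lines assigned by Lemma~\ref{lem:lines} to the points of $G'\setminus D'$ are among the $2n-\sigma$ undeleted lines, and they miss $D'$. Using Lemma~\ref{lem:word} and the identity $\frac\gamma4-1=\frac\gamma4\theta$, we obtain
\begin{align*}
|G'|&\le\tfrac\gamma4(p+q)+(2n-\sigma-p-q)\\
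&\le2n-\sigma+\big(\tfrac\gamma4-1\big)(I+J-\sigma)\\
&=2n+\tfrac\gamma4\big(\theta(I+J)-\sigma\big)\le2n+\tfrac\gamma2.
\end{align*}
Finally, $|G|\le|G'|+2a\le\sqrt{\gamma m}+\gamma+2+2a$, and $\gamma+2\le a+3\le2a$.
\end{proof}

\begin{proof}[Proof of the upper bound in {\rm\bf Theorem~\ref{thm:small}}]
Let $w:=\lceil m^{1/3}\rceil$ and $n:=\lceil m^{2/3}\rceil$. The strip $\{(i,j):1\le i\le n,\ i\le j<i+w\}$ has $nw\ge m$ points and meets $2n+w-1$ lines. Let $G$ be a nonempty $a$-union free subset of it, and let $z\in D(G)$ have the largest possible column index, say $I$. Then $z$ dominates every point of the strip with column index at most $I-w+1$. So $|D(G)|\le a+w(w-1)$, and Lemma~\ref{lem:lines} gives
$|G|\le a+w^2+2n-1\le a+7m^{2/3}$.
\end{proof}

\section{Problems, concluding remarks}\label{sec:conc}

A {\it Boolean algebra of dimension $d$} is a family $\{A_0\cup\bigcup_{i\in I}A_i:I\subseteq[d]\}$, where $A_0,\dots,A_d$ are pairwise disjoint and $A_1,\dots,A_d$ are nonempty. Conjecture~5.1 of~\cite{BFKKP} states that no family of $2^n$ sets contains more of these than $2^{[n]}$, which contains at most $(d+2)^n$. For odd $d$ even the exponent is wrong, since a typical algebra of odd dimension stays far from the middle level.

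\begin{proposition}
For every odd $d\ge3$ there is an $\varepsilon>0$ such that, for all large $n$, some family of $2^n$ sets contains at least $(d+2)^{(1+\varepsilon)n}$ Boolean algebras of dimension $d$.
\end{proposition}

\begin{proof}
Let $N=(d+2)k$, and take all subsets of $[N]$ of sizes $k,2k,\dots,(d+1)k$. As $d$ is odd, there are at most $(d+1)2^{hN}$ of them, where $h<1$ is the binary entropy of $\frac{d+1}{2d+4}$. Choose the largest $k$ with $(d+1)2^{hN}\le2^n$, so that $N=n/h-O_d(1)$, and add arbitrary sets to reach size $2^n$. Every ordered partition of $[N]$ into $k$-sets $A_0,\dots,A_{d+1}$ gives a Boolean algebra in this family, and each algebra arises at most $d!$ times. The number of these partitions is the largest multinomial coefficient in the expansion of $(d+2)^N$, so it is at least $(d+2)^N/(N+1)^{d+2}$. Any positive $\varepsilon<1/h-1$ will do.
\end{proof}

This argument says nothing about even $d$.

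Returning to $a$-union free families, we have not shown that $f(m,a)/\sqrt m$ converges for a fixed $a\ge3$. The additive constant in (\ref{eq:main}) is caused by the term $|\cE|$ in (\ref{eq:sum}); all other losses in the coefficient tend to zero as $a$ grows.

\begin{prob}
Can the constant $6$ in Theorem~\ref{thm:main} be replaced by a function of $a$ tending to zero?
\end{prob}

Theorem~\ref{thm:wedge} gives $f(m,3)\le2\sqrt m+12$, which has the same main term as $f(m,2)$. We do not know whether this is tight.

For $m\ge a\to\infty$, Theorem~\ref{thm:main} gives the asymptotic value of $f(m,a)$ both when $m/a^{3/2}\to\infty$ and when $m/a^{3/2}\to0$, where it is $a$. This leaves the critical window.

\begin{prob}
For fixed $c>0$, find the limit of $f(\lfloor ca^{3/2}\rfloor,a)/a$ as $a\to\infty$.
\end{prob}

\end{document}
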